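\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf{1}}

\title{Exact and Optimal Gaussian Approximation of Quantization Error with Fast Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kipnis and Reeves proved that the output of a bitrate-$R$ random spherical code in dimension $n$ lies within bounded Wasserstein distance of the output of an additive white Gaussian noise (AWGN) channel. Their encoder searches $2^{nR}$ codewords, and the input must lie near a sphere. We construct a variable-length code whose error is exactly Gaussian for every input. Throughout the corresponding ball, it uses at most $nR+n^{1/2+o(1)}$ bits and $n^{1+o(1)}$ operations on average. We also construct codes with $\lceil 2^{nR}\rceil$ messages whose Wasserstein distance to AWGN is bounded on the whole ball and which use $\exp(n^{o(1)})$ operations. We then determine the limit of the smallest $p$-Wasserstein distance attainable by any code, and show that it is approached at the same computational cost. The random spherical code does not attain this limit for $p=2$. We apply these results to parameter estimation and indirect source coding.
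\end{abstract}

\section{Introduction}

When data are stored or transmitted before they are analyzed, the statistician sees only a quantized version of them. If the quantization error can be treated as additive white Gaussian noise (AWGN), then methods developed for Gaussian observations apply unchanged. Kipnis and Reeves justified this treatment for a random spherical code with $\lceil 2^{nR}\rceil$ codewords, designed for inputs of norm $\gamma$. Their main bound \cite[Thm.~4]{KR} states that the law $P_{Y|x}$ of its output satisfies
\begin{equation}\label{eq:KR}
W_p\big(P_{Y|x},\normal(x,\sigma^2I_n)\big)\le \big|\|x\|-\gamma\big|+C_R\,\sigma\sqrt p,
\qquad \sigma^2=\frac{\gamma^2}{n(2^{2R}-1)},
\end{equation}
where $W_p$ is the $p$-Wasserstein distance and $C_R$ depends only on $R$. A second version, which is uniform over large bitrates, has $p$ in place of $\sqrt p$.

This result has several limitations. Encoding takes time exponential in $n$, and the input must be close to a known sphere. The comparison is approximate, so risk bounds transfer only for Lipschitz estimators. It also leaves open how small the distance can be made. This paper addresses each of these points.

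\subsection{Overview of Main Contributions}

For a fixed bitrate $R$, our results are as follows.
\begin{itemize}
\item \emph{Exact Gaussian error in almost linear time} (Theorem~\ref{thm:exact}). There is a variable-length code for which the left side of \eqref{eq:KR} is zero for every $x$. For $\|x\|\le\gamma$, it uses at most $nR+n^{1/2+o(1)}$ bits and $n^{1+o(1)}$ operations on average.
\item \emph{Bounded distance in subexponential time} (Theorem~\ref{thm:fixed}). With the same number of messages as in \cite{KR}, and $\exp(n^{o(1)})$ operations, \eqref{eq:KR} holds with $(\|x\|-\gamma)_+$ in place of $|\|x\|-\gamma|$. The constant is absolute for $R\ge1$.
\item \emph{The optimal distance} (Theorem~\ref{thm:opt}). For every $p$ we find the limit of the smallest distance over all codes, and its dependence on $O(\sqrt n)$ additional bits. For $p=2$ and no additional bits, the squared distance is asymptotic to $\sigma^2(1+2^{-2R})/4$. Again $\exp(n^{o(1)})$ operations suffice to approach it.
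\item \emph{The spherical code itself} (Theorem~\ref{thm:sph}). Its squared distance is asymptotically at least $3\sigma^2/2$, more than three times the optimum. On the other hand, it satisfies a bound of order $\sigma\sqrt p$ with one constant for all codebook sizes.
\end{itemize}

\subsection{Background and Related Works}

Producing a prescribed noise distribution from few bits is the problem of channel simulation. Exact simulation is possible with a number of bits exceeding the mutual information by a logarithmic term \cite{HJMR,LiElGamal}, and this term is now known precisely \cite{SriramuWagner,Li26}. These general schemes take time exponential in $n$. For discrete channels and total variation distance, the second-order behavior of fixed-length codes was found in \cite{Cao} and refined in \cite{Lungu}. Theorem~\ref{thm:opt} is a Gaussian and Wasserstein counterpart of that result. It shares with it the idea of moving mass away from outputs of large information density.

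Fast Gaussian schemes have mostly been built on dithered quantization \cite{ZamirFeder}. A scalar quantizer with random step size gives exactly Gaussian error \cite{AgustssonTheis}, with an excess of at most $0.521$ bits per coordinate \cite{Kobus}. Randomly rotated lattices give nearly Gaussian error and lower the bound to $0.084$ bits \cite{Kobus}. In both cases the bound on the total excess is linear in $n$. Exact vector versions based on rejection sampling appear in \cite{LingLi}.

Our construction is closest to the work on polar codes \cite{Arikan,KoradaUrbanke}. Sriramu et al.\ \cite{PolarSim} used them to simulate binary-output channels exactly in time $O(n\log n)$; see \cite{SoftBinary,ZhaoLi} for extensions. Rowan, Phan and Khisti \cite{Rowan} combined polar and multilevel coding to handle finite input alphabets and continuous outputs, at a rate that generally exceeds the mutual information. Polarizing the binary digits of a Gaussian vector is the idea behind polar lattices, which yield good quantizers \cite{LiuShiLing,LiuLyu} and approximately discrete-Gaussian samples and errors \cite{WangLing,LWQ}. Large kernels leave only $n^{1/2+\epsilon}$ bits unpolarized \cite{Fazeli,GRY,WangDuursma}, also in lossy compression \cite{WangThesis}. Lemma~\ref{lem:kernel} is a version of this fact with explicit dependence on the kernel size. We borrow all of these ideas.

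To our knowledge, three features are new. The first is exact Gaussian simulation of arbitrary real inputs in almost linear time with sublinear excess length. The second is an excess below $\sqrt n$ in subexponential time, which is what the optimal distance requires. We obtain it by stopping polarization early and simulating parallel copies of each unpolarized bit jointly. The third is the value of the optimal distance.

Section~\ref{sec:main} states the results, and Sections~\ref{sec:param} and~\ref{sec:source} apply them. Section~\ref{sec:proof} constructs and analyzes the code, and Section~\ref{sec:concl} lists what remains open. The other proofs are in the appendices.

\section{Main Results}\label{sec:main}

\begin{definition}[Code]
A code consists of an encoder, which maps $x\in\reals^n$ to a message, and a decoder, which maps the message to $Y\in\reals^n$. Both may use common randomness that is independent of the input. It is an $(n,M)$ \emph{code} if there are at most $M$ messages. It is a \emph{variable-length code} if, given the common randomness, the messages form a prefix-free set of binary strings; we then write $\len$ for the length of the message.
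\end{definition}

The random spherical code is an $(n,M)$ code whose common randomness is its codebook.

We write $\log$ for the base-two logarithm, and $C,c$ for positive absolute constants that may change from line to line. Given $R,\gamma>0$, set
\[
s=2^{2R}-1,\qquad \sigma^2=\frac{\gamma^2}{ns},\qquad P_x=\normal(x,\sigma^2I_n),\qquad Q=\normal\big(0,(1+s)\sigma^2I_n\big).
\]
The information density $\imath_x=\log(dP_x/dQ)$ satisfies
\begin{equation}\label{eq:info}
\imath_x(x+\sigma w)=nR+\frac{\log e}{2(1+s)}\Big(\frac{\|x\|^2}{\sigma^2}+\frac{2\langle x,w\rangle}{\sigma}-s\|w\|^2\Big).
\end{equation}

Computation is measured in exact real arithmetic. One operation is an arithmetic operation, a comparison, a draw of a uniform random variable, or an evaluation of an elementary function or of a one-dimensional Gaussian sum $\sum_{k\le t}e^{-(ak+b)^2}$, with $t\in\mathbb Z\cup\{\infty\}$. Our counts cover encoding, decoding and construction of the code.

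\subsection{Exact Simulation of AWGN}

An integer parameter $\ell$ trades computation against message length.

\begin{thm}\label{thm:exact}
There is an absolute constant $C_0\ge1$ with the following property. Let $4\le\ell\le n$ and
\begin{equation}\label{eq:r}
r=r(n,\ell)\coloneqq\sqrt{n/\ell}\,(\log n)^2\,(C_0\log\ell)^{\log n/\log\ell}.
\end{equation}
For all $R,\gamma>0$ there is a variable-length code such that, for every $x\in\reals^n$,
\[
Y\sim\normal(x,\sigma^2I_n)\qquad\text{and}\qquad \E\big(\len-\imath_x(Y)\big)_+\le r .
\]
Its expected number of operations is $2^{O(\ell^2)}n\log^2n+O(\E\,\len)$.
\end{thm}

By \eqref{eq:info}, the theorem gives
\begin{equation}\label{eq:mean}
\E\,\len\le D(P_x\|Q)+r=nR+\frac{(\|x\|^2-\gamma^2)\log e}{2(1+s)\sigma^2}+r .
\end{equation}
The term $nR$ cannot be reduced, since for $X\sim\normal(0,\gamma^2I_n/n)$ every exact code has $\E\,\len\ge I(X;Y)=nR$. For fixed $R$, $\|x\|\le\gamma$ and $n\to\infty$, three choices of $\ell$ are of interest:
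\begin{center}
\begin{tabular}{clll}
& $\ell$ & excess length $r$ & operations\\ \hline
(a) & a large constant depending on $\epsilon$ & $O(n^{1/2+\epsilon})$ & $O(n\log^2n)$\\
(b) & $\lceil(\log n)^{1/3}\rceil$ & $n^{1/2+o(1)}$ & $n^{1+o(1)}$\\
(c) & $\lceil 2^{2\sqrt{\log n\log\log n}}\rceil$ & $o(\sqrt n)$ & $\exp(n^{o(1)})$
\end{tabular}
\end{center}
In case (c) we have $C_0\log\ell\le\log n$ for large $n$, so $\log(r/\sqrt n)\le-\frac12\sqrt{\log n\log\log n}+2\log\log n$.

\subsection{Bounds on Wasserstein Distance}

We now return to the number of messages used in \eqref{eq:KR}. Recall that $W_p(\mu,\mu')$ is the infimum of $(\E\|Y-Z\|^p)^{1/p}$ over couplings of $Y\sim\mu$ and $Z\sim\mu'$.

\begin{thm}\label{thm:fixed}
For $4\le\ell\le n$ and $R,\gamma>0$ there is an $(n,\lceil2^{nR}\rceil)$ code such that, for all $x\in\reals^n$ and $p\ge1$,
\[
W_p(P_{Y|x},P_x)\le(\|x\|-\gamma)_++C\sigma\Big(\sqrt p+\frac{r}{\sqrt{n(R\wedge1)}}\Big).
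\]
Its expected number of operations is $2^{O(\ell^2)}n\log^2n+O(nR)$.
\end{thm}

With choice (c) the last fraction tends to zero, so \eqref{eq:KR} extends from the sphere to the ball. With choice (b) the distance on the ball is $\sigma n^{o(1)}$ for fixed $p$, whereas the noise itself has norm about $\sigma\sqrt n$.

To describe the best possible distance, define
\[
W_p^*(n,M)\coloneqq\inf_{(n,M)\text{ codes}}\ \sup_{\|x\|\le\gamma}W_p(P_{Y|x},P_x),
\qquad \nu^2\coloneqq\frac{1+2^{-2R}}2,\qquad V\coloneqq\frac{1-2^{-4R}}{2}\log^2e .
\]
Here $V$ is the dispersion of the AWGN channel with signal-to-noise ratio $s$.

\begin{thm}\label{thm:opt}
Fix $R>0$, $p\ge1$ and $b\in\reals$. If $\log M_n=nR+b\sqrt{nV}+o(\sqrt n)$, then
\begin{equation}\label{eq:opt}
\lim_{n\to\infty}\frac{W_p^*(n,M_n)}{\sigma}=\nu\,\big(\E(A-b)_+^p\big)^{1/p},\qquad A\sim\normal(0,1).
\end{equation}
For each $\epsilon>0$, codes with $\exp(n^{o(1)})$ expected operations come within $\epsilon$ of this limit.
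\end{thm}

For $b=0$ the limit is of order $\sqrt p$, so no code improves the dependence on $p$ in Theorem~\ref{thm:fixed}.

\subsection{Random Spherical Codes}

The $(n,M)$ random spherical code draws $M$ independent uniform unit vectors and outputs $\rho$ times the one closest in angle to $x\ne0$. For $\alpha\in(0,\pi/2)$, put $\rho=\gamma/\cos\alpha$ and $\sigma_\alpha=\gamma\tan\alpha/\sqrt n$. The two specifications in \cite{KR} correspond to $\sin\alpha=M^{-1/(n-1)}$ and to $\sin\alpha=2^{-R}$. In the latter case $\sigma_\alpha=\sigma$.

\begin{thm}\label{thm:sph}
Let $Y$ be the output of the random spherical code.
\begin{itemize}
\item[(i)] If $n\ge3$, $M\ge2$ and $\sin\alpha=M^{-1/(n-1)}$, then for all $x\neq0$ and $p\ge1$,
\[
W_p\big(P_{Y|x},\normal(x,\sigma_\alpha^2I_n)\big)\le\big|\|x\|-\gamma\big|+C\sigma_\alpha\sqrt p .
\]
\item[(ii)] If $R$ is fixed, $M=\lceil2^{nR}\rceil$, $\sin\alpha=2^{-R}$ and $\|x\|=\gamma$, then $\liminf_nW_2^2(P_{Y|x},P_x)/\sigma^2\ge3/2$.
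\end{itemize}
\end{thm}

Part (i) replaces $p$ by $\sqrt p$ in \cite[Thm.~4(ii)]{KR} and removes the requirement that $M$ grow exponentially.

\section{Application to Parameter Estimation}\label{sec:param}

Let the law of $X$ depend on a parameter $\theta$, and let $Z=X+\sigma W$ with $W\sim\normal(0,I_n)$ independent of $X$. Risks are averaged over the common randomness.

\begin{cor}\label{cor:param}
Suppose that $\E\|X\|^2\le\gamma^2$ for every $\theta$.
\begin{itemize}
\item[(i)] The code of Theorem~\ref{thm:exact} uses at most $nR+r$ bits on average. Under any loss, every estimator has the same risk when applied to $Y$ as when applied to $Z$.
\item[(ii)] For the code of Theorem~\ref{thm:fixed}, the root mean-squared errors of $\hat\theta(Y)$ and $\hat\theta(Z)$ differ by at most
\[
\|\hat\theta\|_{\mathrm{Lip}}\Big[\sqrt{\E(\|X\|-\gamma)_+^2}+C\sigma\Big(1+\frac r{\sqrt{n(R\wedge1)}}\Big)\Big].
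\]
\end{itemize}
\end{cor}
\begin{proof}
For (i), average \eqref{eq:mean} over $X$ and note that $(X,Y)$ and $(X,Z)$ have the same law. For (ii), couple $Y$ and $Z$ optimally given $X$ and apply Minkowski's inequality, as in \cite[Prop.~5]{KR}.
\end{proof}

At the price of $r$ bits and a variable length, part (i) dispenses with both the Lipschitz assumption and the concentration assumption of \cite[Thm.~6]{KR}. It therefore covers hard thresholding, model selection and hypothesis tests.

As an example, let $X\sim\normal(\theta,\epsilon^2I_n)$ with $\|\theta\|^2\le n\kappa^2$, and take $\gamma^2=n(\kappa^2+\epsilon^2)$. By part (i), the estimator $\kappa^2Y/(\kappa^2+\epsilon^2+\sigma^2)$ has mean-squared error (MSE) per coordinate at most
\[
\frac{\kappa^2(\epsilon^2+\sigma^2)}{\kappa^2+\epsilon^2+\sigma^2}=\frac{\kappa^2\epsilon^2}{\kappa^2+\epsilon^2}+\frac{\kappa^4}{\kappa^2+\epsilon^2}2^{-2R}.
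\]
This is the asymptotic minimax risk at bitrate $R$ \cite{ZhuLafferty}. The Gaussian Poincar\'e inequality gives $\E(\|X\|-\gamma)_+^2\le\epsilon^2$. Part (ii) with choice (b) therefore attains this risk up to $n^{-1/2+o(1)}$, with $\lceil2^{nR}\rceil$ messages and in almost linear time.

\section{Application to Indirect Source Coding}\label{sec:source}

Let $(U_i,X_i)$ be i.i.d.\ pairs with finite second moments. The encoder sees $X_1,\dots,X_n$, and the decoder estimates $U_1,\dots,U_n$. Take $\gamma^2=n\E X_1^2>0$, and let $\mathcal M(\sigma^2)$ be the minimum MSE in estimating $U_1$ from $Z_1=X_1+\sigma W_1$.

\begin{cor}
The code of Theorem~\ref{thm:exact}, followed by the scalar estimator $z\mapsto\E[U_1\mid Z_1=z]$, has MSE exactly $\mathcal M(\sigma^2)$ per coordinate and uses at most $nR+r$ bits on average.
\end{cor}
\begin{proof}
The pairs $(U_i,Y_i)$ have the law of the pairs $(U_i,Z_i)$. The length bound follows from \eqref{eq:mean}.
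\end{proof}

In \cite{KR} this MSE is reached in the limit, with exponential encoding time. If $U_i=X_i$ is standard Gaussian, then $\mathcal M(\sigma^2)=2^{-2R}$. Choice (c) then operates within $o(n^{-1/2})$ bits per coordinate of the rate-distortion function.

\section{Proof of Main Result}\label{sec:proof}

We prove Theorem~\ref{thm:exact}, taking $\sigma=1$ by scaling. We begin with a sampling device and a transform.

\subsection{Exponential Races}

The following facts are known \cite{LiAnantharam,AngelSpinka}; we include their short proof.

\begin{lem}\label{lem:race}
Let $P,P'$ be positive probability mass functions on a finite set, and let $E_u$ be i.i.d.\ standard exponential variables indexed by that set. Put $U=\arg\min_uE_u/P(u)$ and $U'=\arg\min_uE_u/P'(u)$. Let $\rk(u)$ be the rank of $E_u/P'(u)$ in increasing order. Then $U\sim P$, and
\[
\E\Big[\rk(U)\frac{P'(U)}{P(U)}\Big]\le2,\qquad \PP(U\ne U')\le2\,\TV(P,P').
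\]
\end{lem}
\begin{proof}
We have $U\sim P$ because $E_u/P(u)$ is exponential with rate $P(u)$. Given $U=u$, the variables $\tau=E_u/P(u)$ and $E_v-\tau P(v)$, $v\ne u$, are independent standard exponentials. The element $v$ ranks before $u$ only if $E_v-\tau P(v)<\tau P(u)P'(v)/P'(u)$, which has probability at most $P(u)P'(v)/P'(u)$. Hence $\E[\rk(U)\mid U=u]\le1+P(u)/P'(u)$, and the first bound follows. Next,
\[
\PP(U=U'=u)=\Big(\sum_v\max\Big\{\frac{P(v)}{P(u)},\frac{P'(v)}{P'(u)}\Big\}\Big)^{-1}\ge\frac{P(u)\wedge P'(u)}{1+\TV(P,P')}.
\]
Summing over $u$ gives $\PP(U=U')\ge(1-\TV)/(1+\TV)\ge1-2\,\TV$.
\end{proof}

\subsection{Polarization}

The \emph{bias} of a bit $B$ is $|\PP(B=0)-\PP(B=1)|$. For a random bias $\beta\in[0,1]$, define
\[
\chi=\E\beta^2,\qquad\zeta=\E\sqrt{1-\beta^2},\qquad \Psi(\beta)=(\chi\wedge\zeta)^{a},\qquad a=\frac1{\log\ell}\le\frac12 .
\]
Thus $\Psi(\beta)$ is small when the bit is either nearly uniform or nearly determined. Note that $\ell^a=2$. Let $H=\E\,h_2((1-\beta)/2)$, where $h_2$ is the binary entropy. The standard bounds $4q(1-q)\le h_2(q)\le2\sqrt{q(1-q)}$ and Pinsker's inequality give
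\begin{equation}\label{eq:rel}
\zeta^2\le H\le\zeta,\qquad \chi\le(2\ln2)(1-H).
\end{equation}

Take $\ell$ i.i.d.\ pairs $(\beta_i,B_i)$, with $\beta_i$ distributed as $\beta$ and $\PP(B_i=0\mid\beta_i)=(1+\beta_i)/2$. Let $G$ be an independent uniform invertible $\ell\times\ell$ matrix over $\mathbb F_2$, called a \emph{kernel}, and put $U=GB$. Let $\beta^{(j)}$ be the conditional bias of $U_j$ given $(\beta_1,\dots,\beta_\ell,G,U_{<j})$. The next lemma is proved in Appendix~\ref{app:kernel}.

\begin{lem}\label{lem:kernel}
For every $\beta$, we have $\sum_{j=1}^\ell\Psi(\beta^{(j)})\le\Lambda\Psi(\beta)$, where $\Lambda=C\sqrt\ell\log\ell\ge2$.
\end{lem}

A \emph{transform of depth} $L$ is a random linear bijection of $\mathbb F_2^{\ell^L}$, defined recursively. At depth zero it is the identity. At depth $L$, split the input into $\ell$ blocks and apply independent transforms of depth $L-1$, obtaining $U^{(1)},\dots,U^{(\ell)}$. Then, with fresh kernels $G_t$, set
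\[
(U_{(t-1)\ell+1},\dots,U_{t\ell})^\top=G_t\,(U^{(1)}_t,\dots,U^{(\ell)}_t)^\top,\qquad 1\le t\le\ell^{L-1}.
\]

\begin{lem}\label{lem:transform}
Suppose that $\ell^L$ bits are conditionally independent given some side information, and that their conditional biases are i.i.d. Apply an independent transform of depth $L$. Let $\bar\beta_t$ be the bias of $U_t$ given the side information, the kernels and $U_{<t}$. Then the law of $\bar\beta_t$ depends on the input only through the law of the input biases, and $\sum_t\Psi(\bar\beta_t)\le\Lambda^L$. For any product law on the input, the successive conditional laws of $U_1,U_2,\dots$ can be computed online in $2^{O(\ell)}(L+1)\ell^L$ operations.
\end{lem}
\begin{proof}
Adding a known vector to the input of a linear map adds a known vector to its output, and this changes no bias. We may thus assume that zero is the more likely value of every input bit and that the side information consists of the input biases. The $\ell$ blocks are then i.i.d.

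Conditioning on $U_{\le(t-1)\ell}$ is the same as conditioning on $U^{(i)}_{<t}$ for all $i$. Under this conditioning the bits $U_t^{(1)},\dots,U_t^{(\ell)}$ are independent. Their biases are i.i.d.\ copies of the $t$-th bias $\beta$ at depth $L-1$. By the first sentence of the proof, $\bar\beta_{(t-1)\ell+j}$ has the law of $\beta^{(j)}$. Both claims about biases now follow by induction from Lemma~\ref{lem:kernel} and $\Psi\le1$. The same recursion computes the conditional laws, by summing over the $2^\ell$ inputs of each of the $L\ell^{L-1}$ kernels.
\end{proof}

\subsection{The Code}

Put $\eta=1/\log n$ and $m=\lceil2\log\log n\rceil$, so that $\lambda\coloneqq2^m\eta\ge\log n$. Every $Y\in\reals^n$ has a unique expansion
\begin{equation}\label{eq:digits}
Y_i=\eta\Big(S_i+\sum_{k=0}^{m-1}2^kB_{k,i}+2^mK_i\Big),\qquad S_i\in[0,1),\quad B_{k,i}\in\{0,1\},\quad K_i\in\mathbb Z .
\end{equation}
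The encoder draws $S$, then the bit planes $B_0,\dots,B_{m-1}$, and then $K$.

\emph{Fractional parts.} Under both $P_x$ and $Q$, the coordinates are independent Gaussians of variance at least one. By Poisson summation, the density of $S_i$ differs from one by at most $2\sum_{j\ge1}e^{-2\pi^2j^2/\eta^2}\le n^{-2}$. The densities $f_P$ and $f_Q$ of $S$ under the two laws therefore take values in $[1/2,2]$. The encoder scans a shared sequence of uniform points of $[0,1)^n$, accepting each with probability $f_P/2$. It sends the index $J$ of the first accepted point in unary. Thus $S\sim f_P$ and $\E J=2$.

\emph{Bit planes.} Let $L^*=\lfloor\log n/\log\ell\rfloor-1$, and write $n=\sum_{L=0}^{L^*}d_L\ell^L$ with integers $0\le d_L<\ell^2$. Partition the coordinates into groups, where group $L$ has $d_L$ blocks of length $\ell^L$. In each plane, apply an independent shared transform of depth $L$ to each block of group $L$.

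The planes, the nonempty groups within a plane, and the positions within a group are processed in order. One \emph{step} draws the vector $\mathbf U\in\{0,1\}^d$ of transformed bits at one position in all $d=d_L$ blocks of a group. There are at most $mn$ steps, and we put $\delta=1/(mn)$.

At step $t$, let $P_t$ and $Q_t$ be the conditional laws of $\mathbf U$ under $P_x$ and $Q$, given the kernels, $S$ and all earlier bits. Both are positive product laws, and the decoder can compute $Q_t$. Using fresh shared exponentials $(E_u)_{u\in\{0,1\}^d}$, the encoder sets
\[
\mathbf U_t=\arg\min_uE_u/P_t(u).
\]
Both parties know the guess $\mathbf U^0_t=\arg\min_uE_u$ and the rank $\rk_t(u)$ of $E_u/Q_t(u)$.

The parties also need to predict whether $P_t$ is nearly uniform or nearly a point mass. Let $Y\sim P_x$, $W=Y-x$, $h=2^k\eta$, and $\vartheta(w)=\sum_{j\in\mathbb Z}e^{-(w+2hj)^2/2}$. Given $S$ and the lower planes, the bits $B_{k,i}$ are independent with biases
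\[
\frac{|\vartheta(W_i)-\vartheta(W_i+h)|}{\vartheta(W_i)+\vartheta(W_i+h)} .
\]
These biases are i.i.d., and their law does not depend on $x$. By Lemma~\ref{lem:transform}, the $d$ biases at step $t$ have a common law that does not depend on $x$ either. The parties obtain a shared sample $\beta'_t$ from this law by simulating, for each plane and group, one independent block with input zero and its own transform. Call the step \emph{frozen} if $\beta'_t\le1/2$, and define
\[
\hat Q_t(u)=(1-\delta)\bar Q_t(u)+\frac{\delta}{(d+1)\,\rk_t(u)},\qquad
\bar Q_t(u)=\begin{cases}\one\{u=\mathbf U_t^0\}&\text{if the step is frozen},\\ Q_t(u)&\text{otherwise.}\end{cases}
\]
Since $\sum_{j\le2^d}1/j\le d+1$, the total mass of $\hat Q_t$ is at most one.

\emph{Integer parts.} Let $P_*$ and $Q_*$ be the conditional laws of $K$ given $S$ and all planes, under $P_x$ and $Q$. The encoder draws $K\sim P_*$. It sends $(\mathbf U_t)_t$ and $K$ by a single arithmetic code with the successive weights $\hat Q_t$ and $Q_*$. The decoder inverts the transforms and outputs \eqref{eq:digits}. The messages are prefix-free, and
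\begin{equation}\label{eq:len}
\len\le J+2+\sum_t\log\frac1{\hat Q_t(\mathbf U_t)}+\log\frac1{Q_*(K)} .
\end{equation}

\subsection{Analysis}

\emph{Output law.} Given the kernels, the map $Y\mapsto(S,(\mathbf U_t)_t,K)$ is a bijection. Each component is drawn from its conditional law under $P_x$, by Lemma~\ref{lem:race} in the case of $\mathbf U_t$. Hence $Y\sim P_x$.

\emph{Length.} By the chain rule,
\[
\imath_x(Y)=\log\frac{f_P(S)}{f_Q(S)}+\sum_t\log\frac{P_t(\mathbf U_t)}{Q_t(\mathbf U_t)}+\log\frac{P_*(K)}{Q_*(K)} .
\]
Subtracting this from \eqref{eq:len} gives
\begin{equation}\label{eq:excess}
\len-\imath_x(Y)\le J+4+\log\frac1{P_*(K)}+\sum_t\Delta_t,\qquad
\Delta_t\coloneqq\log\frac{Q_t(\mathbf U_t)}{P_t(\mathbf U_t)\hat Q_t(\mathbf U_t)} .
\end{equation}
Let $\varphi$ be the standard Gaussian density. Using $\ln(1+y)\le2\sqrt y$ and subadditivity of the square root, we get
\begin{equation}\label{eq:top}
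\E\ln\frac1{P_*(K)}=n\,\E\ln\Big(1+\sum_{j\ne0}\frac{\varphi(W_1+j\lambda)}{\varphi(W_1)}\Big)\le2n\sum_{j\ne0}e^{-j^2\lambda^2/8}\le C .
\end{equation}

To control $\sum_t\Delta_t$, put $\Gamma=2\log(\ell/\delta)$, so that $1\le\Gamma\le C\log n$. Assign to each step the charge
\[
\kappa_t=\begin{cases}
0&\text{if it is frozen and }\mathbf U_t=\mathbf U_t^0,\\
\log(1/P_t(\mathbf U_t))&\text{if it is not frozen and }P_t(\mathbf U_t)\ge1/2,\\
\Gamma&\text{otherwise.}
\end{cases}
\]
In these three cases, $2^{\Delta_t-\kappa_t}$ is at most
\[
\frac1{1-\delta}\frac{Q_t(\mathbf U_t)}{P_t(\mathbf U_t)},\qquad\frac1{1-\delta},\qquad\text{and}\qquad\delta\,\rk_t(\mathbf U_t)\frac{Q_t(\mathbf U_t)}{P_t(\mathbf U_t)},
\]
respectively. Condition on the kernels, all the samples $\beta'$, and everything drawn before step $t$. This fixes $P_t$, $Q_t$, and whether the step is frozen. By Lemma~\ref{lem:race}, the conditional mean of $2^{\Delta_t-\kappa_t}$ is at most $(1-\delta)^{-1}+2\delta\le1+4\delta$. There are at most $1/\delta$ steps, so $\E\,2^{\sum_t(\Delta_t-\kappa_t)}\le e^4$. Jensen's inequality gives
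\begin{equation}\label{eq:mart}
\E\Big(\sum_t(\Delta_t-\kappa_t)\Big)_+\le\log(1+e^4).
\end{equation}

It remains to bound the charges. Let $\chi,\zeta,H$ be the parameters of $\beta'_t$, which are also those of each of the $d$ biases in $P_t$. We have $\kappa_t\le\Gamma$ always, and $\kappa_t=0$ unless $\beta_t'>1/2$ or $\mathbf U_t\ne\mathbf U_t^0$. The total variation distance from $P_t$ to the uniform law is at most half the sum of its biases. Lemma~\ref{lem:race}, with $P'$ uniform, therefore yields
\[
\E\kappa_t\le\Gamma\big(\PP(\beta'_t>1/2)+d\,\E\beta'_t\big)\le\Gamma(2+d)\sqrt\chi .
\]
In a step that is not frozen, $\kappa_t\le\Gamma\log(1/P_t(\mathbf U_t))$. By \eqref{eq:rel}, it follows that
\[
\E\kappa_t\le\Gamma\big(\PP(\beta'_t\le1/2)+dH\big)\le\Gamma(2+d)\zeta .
\]
Since $d+2\le2\ell^2$ and $1\wedge y\le y^{2a}$, these bounds combine to give
\[
\E\kappa_t\le\Gamma\big(1\wedge2\ell^2\sqrt{\chi\wedge\zeta}\big)\le32\,\Gamma\,\Psi(\beta'_t).
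\]
Now apply Lemma~\ref{lem:transform} to each plane and group. As $\ell^{L^*}\le n/\ell$, we obtain
\[
\sum_t\E\kappa_t\le32\,\Gamma m\sum_{L=0}^{L^*}\Lambda^L\le C(\log n)^2\sqrt{n/\ell}\,(C\log\ell)^{\log n/\log\ell}.
\]
Together with \eqref{eq:excess}--\eqref{eq:mart}, this proves the length bound for a large enough $C_0$.

\emph{Operations.} Drawing $S$ takes $O(n)$ expected operations. In each of the $m$ planes, the transforms, the simulated blocks and the conditional laws take $2^{O(\ell)}n\log n$ operations, and each of the at most $n$ steps takes $2^{O(\ell^2)}$. A doubling search started at $x_i/\lambda$ draws $K_i$ in $O(1)$ expected operations. A doubling search started at zero decodes it in $O(\log(2+|K_i|))$ operations. Under $Q_*$, the law of $K_i$ is unimodal with mode $0$ or $-1$, so a value $k\ne0$ has probability at most $1/|k|$. The decoding searches thus take $O(n+\len)$ operations in total. This completes the proof of Theorem~\ref{thm:exact}.\hfill$\square$

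\section{Conclusions}\label{sec:concl}

Quantization error can be made exactly Gaussian, for every input and in almost linear time, at a bitrate that tends to the minimum. When the number of messages is fixed, the smallest Wasserstein distance to AWGN is given by \eqref{eq:opt} and can be approached in subexponential time.

We have not obtained a bounded distance in polynomial time with exactly $\lceil2^{nR}\rceil$ messages; in polynomial time our bound is $\sigma n^{o(1)}$. By the proof of Theorem~\ref{thm:fixed}, a polynomial-time version of Theorem~\ref{thm:exact} with $r=O(\sqrt n)$ would suffice. We have also not analyzed finite-precision arithmetic or optimized the constants.

\appendices

\section{Proofs of Theorems~\ref{thm:fixed} and~\ref{thm:opt}}

Throughout this appendix $\sigma=1$, so $\gamma=\sqrt{ns}$. Let $\mathbf e$ be a unit vector with $x=\|x\|\mathbf e$. Following \cite{KR}, decompose $W\sim\normal(0,I_n)$ as
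\begin{equation}\label{eq:xi}
W=\xi_1\mathbf e+(\sqrt n+\xi_2)\Omega .
\end{equation}
Here $\xi_1$ is standard Gaussian, $\sqrt n+\xi_2$ has the chi distribution with $n-1$ degrees of freedom, $\Omega$ is a uniform unit vector orthogonal to $\mathbf e$, and the three are independent. By Gaussian concentration, $\xi=(\xi_1,\xi_2)$ satisfies $(\E\|\xi\|^p)^{1/p}\le C\sqrt p$. With the central limit theorem, this shows that the law $\pi_n$ of $\xi$ converges to $\pi_\infty=\normal(0,\mathrm{diag}(1,1/2))$ in every $W_p$.

The normalized area of a spherical cap of angle $\theta$ is $F(\theta)=c_n\int_0^\theta\sin^{n-2}t\,dt$, where $c_n\ge c\sqrt n$. For $\theta\le\pi/2$, the substitution $\sin t=y\sin\theta$ and comparison with $F(\pi/2)=1/2$ give
\begin{equation}\label{eq:cap}
F(\theta)=c_n\sin^{n-1}\theta\int_0^1\frac{y^{n-2}\,dy}{\sqrt{1-y^2\sin^2\theta}}\le\tfrac12\sin^{n-1}\theta .
\end{equation}

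The next lemma shows that conditioning a Gaussian vector on an event of constant probability moves it by a bounded distance. Its proof uses F\"ollmer's drift, as in Lehec's proof of Talagrand's inequality \cite{Lehec}.

\begin{lem}\label{lem:transport}
Let $\mu,\mu'$ be probability measures whose densities with respect to $P_x$ are at most $K$. For $p\ge1$,
\[
W_p(\mu,P_x)\le\sqrt{8(p+\ln K)}.
\]
If $\TV(\mu,\mu')=\epsilon>0$, then $W_p(\mu,\mu')\le2\epsilon^{1/p}\sqrt{8(p+\ln(K/\epsilon))}$.
\end{lem}
\begin{proof}
Assume $x=0$, and let $f$ be the density of $\mu$. Let $(B_t)$ be a Brownian motion in $\reals^n$ under $\PP$, and put $d\mathbb Q=f(B_1)\,d\PP$. For $t<1$ define
\[
g_t(y)=\E f(y+\sqrt{1-t}\,W),\qquad D_t=g_t(B_t),\qquad u_t=\nabla\ln g_t(B_t).
\]
Then $D_t$ is the density process of $\mathbb Q$. Under $\mathbb Q$ we have $B_1\sim\mu$, and $B_t-\int_0^tu_{t'}\,dt'$ is a Brownian motion by Girsanov's theorem.

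The vector $z=\sqrt{1-t}\,u_t$ is the mean of the law with density $f(B_t+\sqrt{1-t}\,\cdot)/D_t\le K/D_t$ relative to $P_0$. Applying Jensen's inequality to $e^{\langle z,\cdot\rangle}$ under this law gives $e^{\|z\|^2}\le(K/D_t)e^{\|z\|^2/2}$, that is, $\|z\|^2\le2\ln(K/D_t)$. Moreover $\mathbb Q(D_t\le e^{-y})\le e^{-y}$, so the $L^p(\mathbb Q)$ norm of $\ln(K/D_t)$ is at most $p+\ln K$. Hence
\[
W_p(\mu,P_0)\le\int_0^1\big(\E_{\mathbb Q}\|u_t\|^p\big)^{1/p}dt\le\int_0^1\sqrt{\frac{2(p+\ln K)}{1-t}}\,dt=\sqrt{8(p+\ln K)} .
\]
For the second claim, leave the common mass of $\mu$ and $\mu'$ in place. Apply the first claim to the probability measures $(\mu-\mu')_+/\epsilon$ and $(\mu'-\mu)_+/\epsilon$, whose densities are at most $K/\epsilon$.
\end{proof}

Both theorems use the following \emph{retry scheme}. The encoder runs up to $n$ independent copies of a variable-length code and computes their outputs. A run may be accepted only if its message is \emph{short}, meaning that $\len\le\log M-\log n-3$. The encoder sends the index and message of the first accepted run, which requires at most $M/4$ messages. If no run is accepted, it uses a backup quantizer with at most $M/2$ messages.

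\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Projecting $x$ onto the ball of radius $\gamma$ moves $P_x$ by $(\|x\|-\gamma)_+$. We may therefore assume $\|x\|\le\gamma\le2^R\sqrt n$. Let $M=\lceil2^{nR}\rceil\ge2$.

We first construct a backup quantizer with error at most $32\sqrt n$. If $R<5$, it outputs zero. If $R\ge5$, let $q=\lfloor R\rfloor-4$, round $x_i/32$ toward zero to an integer $k_i$, and output $32k$. Then $\sum_i|k_i|\le n2^R/32\le n2^q$. Describe each $k_i$ by its sign, its $q$ low bits, and $\lfloor|k_i|/2^q\rfloor$ in unary. This prefix-free description has at most $n(q+3)\le n(R-1)$ bits, so there are at most $M/2$ messages. In either case the backup output is within $C(\sqrt n+\sqrt p)$ of $P_x$ in $W_p$.

Let $c_0=\inf_{n\ge4}\PP(\xi_1\le0,\xi_2\ge0)>0$, and put $h=(1+2/c_0)r/n$.

Suppose first that $h\ge(R\wedge1)/2$. If $R>1$, the backup alone suffices, because $\sqrt n\le Cr/\sqrt n$. If $R\le1$, the decoder outputs an independent sample of $P_0$. The distance is then at most $\gamma\le\sqrt{3nR}\le Cr/\sqrt{nR}$.

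Now suppose that $h<(R\wedge1)/2$. Put $R'=R-h$, $s'=2^{2R'}-1$ and $1+\epsilon=\sqrt{s/s'}$. We have $4^h-1\le2h$ and $1-4^{-R'}\ge\frac38(R\wedge1)$, so
\[
\epsilon\le\frac12\cdot\frac{4^h-1}{1-4^{-R'}}\le\frac{3h}{R\wedge1}\le\frac32 .
\]
Define $(x',\sigma')=(x/(1+\epsilon),1)$ if $R\le1$, and $(x',\sigma')=(x,1+\epsilon)$ if $R>1$. In both cases $\|x'\|^2\le ns'\sigma'^2$. The $W_p$ distance from $P'=\normal(x',\sigma'^2I_n)$ to $P_x$ is at most $\epsilon\sqrt{3nR}$ in the first case and $\epsilon(\sqrt n+C\sqrt p)$ in the second. Hence
\begin{equation}\label{eq:shift}
W_p(P',P_x)\le C\Big(\sqrt p+\frac r{\sqrt{n(R\wedge1)}}\Big).
\end{equation}

Apply the retry scheme to the code of Theorem~\ref{thm:exact} with bitrate $R'$, noise level $\sigma'$ and input $x'$, accepting every short message. By \eqref{eq:info}, the information density is at most $nR'$ on the event $\{\xi_1\le0,\xi_2\ge0\}$. By Markov's inequality, $\len$ exceeds the information density by more than $2r/c_0$ with probability at most $c_0/2$. Since $r\ge\log n+3$, we have $nR'+2r/c_0\le nR-\log n-3$. Each run is therefore accepted with probability at least $c_0/2$.

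The accepted output thus has density at most $2/c_0$ with respect to $P'$. By Lemma~\ref{lem:transport}, its law is within $C\sigma'\sqrt p\le C\sqrt p$ of $P'$. The backup is used with probability at most $e^{-c_0n/2}$. By convexity of $W_p^p$, it adds at most $Ce^{-c_0n/(2p)}(\sqrt n+\sqrt p)\le C\sqrt p$ to the distance. With \eqref{eq:shift}, this proves the bound. The expected number of runs is at most $2/c_0$, and each has $\E\,\len\le nR$, which gives the operation count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $w$ denote the right side of \eqref{eq:opt}, and let $v=(1,-\sqrt s)/\sqrt{1+s}$. Under $\pi_\infty$, the variable $\langle v,\xi\rangle$ has variance $(1+s/2)/(1+s)=\nu^2$. Note also that $V=\nu^2\frac s{1+s}\log^2e$.

\emph{Lower bound.} Fix any $(n,M_n)$ code. Write $\bar x=(1+1/s)x$ and $\bar\gamma=(1+1/s)\gamma$, and put $u=\bar\gamma(nM_n)^{-1/(n-1)}$. A ball of radius $u<\bar\gamma$ meets the sphere of radius $\bar\gamma$ in a cap of angle at most $\arcsin(u/\bar\gamma)$. By \eqref{eq:cap}, it covers a fraction at most $1/(nM_n)$ of that sphere. Given the common randomness, the decoder has at most $M_n$ outputs. Averaging over a uniform input of norm $\gamma$ therefore shows that some such input $x$ satisfies
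\begin{equation}\label{eq:far}
\PP(\|Y-\bar x\|\le u)\le1/n .
\end{equation}

Let $\varrho=\bar\gamma2^{-R}=\sqrt{n(1+s)/s}$. The hypothesis on $M_n$ gives
\[
u=\varrho\big(1-b\ln2\,\sqrt{V/n}+o(n^{-1/2})\big)=\varrho-b\nu+o(1).
\]
For $Z=x+W$, the decomposition \eqref{eq:xi} gives
\[
\|Z-\bar x\|^2=\big(\xi_1-\sqrt{n/s}\big)^2+\big(\sqrt n+\xi_2\big)^2=\|\xi-\varrho v\|^2 .
\]
Since $\varrho\to\infty$, the variable $u-\|Z-\bar x\|$ converges in law to $\nu(A-b)$. Under any coupling,
\[
\|Y-Z\|\ge(u-\|Z-\bar x\|)_+\,\one\{\|Y-\bar x\|>u\}.
\]
By \eqref{eq:far}, the right side converges in law to $\nu(A-b)_+$. Fatou's lemma gives $\liminf_nW_p^*(n,M_n)\ge w$.

\emph{Upper bound.} Fix $\epsilon>0$, and let $\mathcal H=\{y\in\reals^2:\langle v,y\rangle<b\nu\}$. Projection onto the closure of $\mathcal H$ moves $\pi_\infty$ by at most $w$ in $W_p$. Approximate the projected law by a law with finite support in $\mathcal H$, and spread each atom over a small neighborhood. This produces a nonnegative finite combination $f$ of tent functions, with compact support in $\mathcal H$, such that
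\[
\int f\,d\pi_\infty=1,\qquad W_p(f\pi_\infty,\pi_\infty)\le w+\epsilon .
\]
Apply the retry scheme to the code of Theorem~\ref{thm:exact} with choice (c), and let the backup output zero. Accept a run with a short message with probability $f(\xi)/\|f\|_\infty$, where $\xi$ is computed from $W=Y-x$. All estimates below are uniform over $\|x\|\le\gamma$.

Suppose that $\xi$ lies in the support of $f$. For large $n$ we have $\gamma\ge2|\xi_1|$, so $\|x\|^2+2\|x\|\xi_1\le\gamma^2+2\gamma\xi_1$. Also $\|W\|^2\ge n+2\sqrt n\,\xi_2$. Substituting in \eqref{eq:info} gives
\[
\imath_x(Y)\le nR+\sqrt{nV}\,\langle v,\xi\rangle/\nu\le\log M_n-c_f\sqrt n
\]
for large $n$, where $c_f>0$ does not depend on $n$. By Theorem~\ref{thm:exact} and Markov's inequality, the probability that $f(\xi)>0$ and the message is not short is $O(r/\sqrt n)=o(1)$.

Let $\mu_n$ be the law of the accepted output, and let $\mu'_n$ be the probability measure proportional to $f(\xi)P_x$. Since $\int f\,d\pi_n\to1$, we have $\TV(\mu_n,\mu'_n)\to0$, and both densities with respect to $P_x$ are eventually at most $2\|f\|_\infty$. Lemma~\ref{lem:transport} gives $W_p(\mu_n,\mu'_n)\to0$. Coupling $\mu'_n$ and $P_x$ through the same $\Omega$ in \eqref{eq:xi} gives
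\[
W_p(\mu'_n,P_x)\le W_p\Big(\frac{f\pi_n}{\int f\,d\pi_n},\pi_n\Big)\longrightarrow W_p(f\pi_\infty,\pi_\infty)\le w+\epsilon .
\]
Finally, the acceptance probability tends to $1/\|f\|_\infty$. The backup is thus used with exponentially small probability, and it lies at distance $O(\sqrt n)$ from $P_x$, so its contribution vanishes.
\end{proof}

\section{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}

Let $\chi_j,\zeta_j,H_j$ be the parameters of $\beta^{(j)}$. Write $P(\cdot)$ for probabilities conditional on $\beta_1,\dots,\beta_\ell$ and $G$. For fixed $y\ne0$, both $Gy$ and $y^\top G$ are uniform on the nonzero vectors. In particular,
\begin{equation}\label{eq:hash}
\PP\big((Gb)_{\le k}=(Gb')_{\le k}\big)\le2^{-k},\qquad b\ne b' .
\end{equation}
We also use $(1+y)^\ell-1\le2\ell y$ for $0\le y\le1/\ell$.

\emph{Case 1: $\chi\wedge\zeta=\zeta\le1/\ell$.} By subadditivity of the square root and \eqref{eq:hash},
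\[
\zeta_j=2\,\E\sum_{u_{<j}}\sqrt{P(u_{<j},0)P(u_{<j},1)}\le2^{1-j}\,\E\sum_{b\ne b'}\sqrt{P(b)P(b')}=2^{1-j}\big((1+\zeta)^\ell-1\big).
\]
Thus $\zeta_j\le4\ell2^{-j}\zeta$, and $\sum_j\Psi(\beta^{(j)})\le(4\ell)^a\Psi(\beta)\sum_{j\ge1}2^{-aj}\le C\Psi(\beta)\log\ell$.

\emph{Case 2: $\chi\wedge\zeta=\chi\le1/\ell$.} By Parseval's identity, the chi-square divergence of the conditional law of $U_{\le j}$ from the uniform law is the sum of the squared biases of its $2^j-1$ nonzero linear combinations. Each combination is the sum of the $B_i$ over a uniform nonempty set. The expected divergence is therefore
\[
\frac{2^j-1}{2^\ell-1}\big((1+\chi)^\ell-1\big)\le2\ell\,2^{j-\ell}\chi .
\]
This bounds the expected relative entropy in nats, which by the chain rule is at least $(1-H_j)\ln2$. By \eqref{eq:rel}, $\chi_j\le4\ell2^{j-\ell}\chi$. We conclude as in Case~1.

\emph{Case 3: $\chi\wedge\zeta>1/\ell$.} Here $\Psi(\beta)>1/2$. The variable $T=\log(1/P(B))$ is a sum of $\ell$ i.i.d.\ nonnegative terms $\tau_i$, with mean $H\le1$ and $\E2^{\tau_i}\le2$. The inequality $e^y\le1+y+y^2e^{|y|}$ then gives $\E2^{\theta(\tau_i-H)}\le1+C\theta^2$ for $|\theta|\le1/2$. Taking $\theta=\ell^{-1/2}$, we get
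\begin{equation}\label{eq:mgf}
\E\,2^{\pm\theta(T-\ell H)}\le C .
\end{equation}
By the chain rule, Jensen's inequality over $G$, and \eqref{eq:hash},
\[
\sum_{j>k}H_j=\E\log\frac{P(U_{\le k})}{P(B)}\le\E\log(1+2^{T-k}).
\]
Since $\sum_jH_j=\ell H=\E T$, it also follows that
\[
\sum_{j\le k}(1-H_j)=k-\E T+\sum_{j>k}H_j\le\E\log(1+2^{k-T}).
\]
Use the first bound with $k=j-1$ and the second with $k=j$. Together with $\ln(1+y)\le y^\theta/\theta$, \eqref{eq:mgf} and \eqref{eq:rel}, they yield
\[
(\chi_j\wedge\zeta_j)^2\le2\min\{H_j,1-H_j\}\le C\sqrt\ell\;2^{-\theta|j-\ell H|}.
\]
Raising this to the power $a/2$ and summing gives $\sum_j\Psi(\beta^{(j)})\le C/(a\theta)\le C\sqrt\ell\,\log\ell\;\Psi(\beta)$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:sph}}

Let $\alpha^*$ be the angle between $x$ and $Y$, so that $\PP(\alpha^*>\theta)=(1-F(\theta))^M$. By \cite[Thm.~1]{KR}, there is a coupling of $Y$ and $Z\sim\normal(x,\sigma_\alpha^2I_n)$ with
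\[
\|Y-Z\|^2=(\rho\cos\alpha^*-\|x\|-\sigma_\alpha\xi_1)^2+\big(\rho\sin\alpha^*-\sigma_\alpha(\sqrt n+\xi_2)\big)^2 ,
\]
where $\xi$ is as in \eqref{eq:xi}. Since $\rho(\cos\alpha,\sin\alpha)=(\gamma,\sigma_\alpha\sqrt n)$, this gives
\[
\|Y-Z\|\le\big|\|x\|-\gamma\big|+\sigma_\alpha(\|\xi\|+\Delta),\qquad \Delta\coloneqq\frac{\sqrt n\,|\alpha^*-\alpha|}{\sin\alpha}.
\]

For part (i) it suffices to prove $\PP(\Delta>4t)\le2e^{-ct^2}$ for $t\ge1$. Put $h=t\sin\alpha/\sqrt n$, and recall that $M\sin^{n-1}\alpha=1$.

For the lower tail we may assume $h<\alpha$. On $(0,\alpha]$, the function $\ln\sin$ is increasing and has second derivative at most $-1/\sin^2\alpha$. By \eqref{eq:cap},
\begin{equation}\label{eq:low}
\PP(\alpha^*\le\alpha-h)\le M\sin^{n-1}(\alpha-h)\le\exp\Big(-\frac{(n-1)h^2}{2\sin^2\alpha}\Big)\le e^{-t^2/3}.
\end{equation}

For the upper tail we may assume $\alpha+4h\le\pi$. Suppose first that $\alpha+2h\le\pi/2$. Then
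\begin{equation}\label{eq:up}
MF(\alpha+2h)\ge cM\sqrt n\,h\sin^{n-2}(\alpha+h)\ge ct\Big(1+\frac{t\cos(\alpha+h)}{\sqrt n}\Big)^{n-2}.
\end{equation}
If $\alpha\le\pi/4$, then $\cos(\alpha+h)\ge\cos(3\pi/8)$. Otherwise $\cos(\alpha+h)\ge\sin h\ge c/\sqrt n$. In both cases Bernoulli's inequality and $n\ge3$ give $MF(\alpha+2h)\ge ct^2$. Hence $\PP(\alpha^*>\alpha+2h)\le e^{-ct^2}$.

Suppose instead that $\alpha+2h>\pi/2$, so that $\alpha+4h>\pi/2+2h$. By symmetry and \eqref{eq:cap},
\[
\PP(\alpha^*>\alpha+4h)\le F(\pi/2-2h)^M\le(\cos2h)^{(n-1)M}\le e^{-2(n-1)Mh^2}\le e^{-t^2},
\]
where the last step uses $M\sin^2\alpha\ge1$. This proves part (i).

In part (ii), $\alpha$ is fixed and $M\sin^{n-1}\alpha\in[2^R,2^{R+1}]$. For each fixed $t>0$, the first inequality in \eqref{eq:low} gives $\PP(\alpha^*\le\alpha-h)\to0$, and the first in \eqref{eq:up} gives $MF(\alpha+2h)\to\infty$. Thus $\Delta\to0$ in probability. The map
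\[
z\mapsto\big(\langle z,\mathbf e\rangle-\gamma,\ \|z-\langle z,\mathbf e\rangle\mathbf e\|-\sigma\sqrt n\big)
\]
is $1$-Lipschitz. It sends $Z$ to $\sigma\xi$ and $Y$ to a vector of norm at most $\sigma\Delta$. Every coupling therefore satisfies $\|Y-Z\|\ge\sigma(\|\xi\|-\Delta)_+$. Fatou's lemma and $\int\|y\|^2d\pi_\infty(y)=3/2$ complete the proof.\hfill$\square$

\end{document}
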